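\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newproof{proof}{Proof}
\newproof{proofA}{Proof of Theorems~\ref{thm:main} and~\ref{thm:thin}}
\newproof{proofB}{Proof of Theorem~\ref{thm:even}}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{What is the asymptotic number of delta-matroids?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are $(2+o(1))\,n\,\ee^{(n+1)/2}\,2^{2^{n-1}}$ delta-matroids on $n$ labelled elements, and that $2^{(1+o(1))2^n/n}$ of them are even.
\end{abstract}


\maketitle

\section{Introduction}

The number $m_n$ of matroids on the ground set $[n]=\{1,\ldots,n\}$ has been studied for more than fifty years. Piff~\cite{Piff} and Knuth~\cite{Knuth} located $\log\log m_n$ to within $O(\log n)$, where $\log$ is the binary logarithm. Much later, Bansal, Pendavingh and van der Pol~\cite{BPP} determined $\log m_n$ up to a factor of $2+o(1)$. We consider the same question for delta-matroids, where it has a much more precise answer.

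A \emph{delta-matroid}, as defined by Bouchet~\cite{Bouchet}, is a pair $(E,\Ff)$ in which $E$ is a finite set and $\Ff$ is a non-empty family of subsets of $E$, called \emph{feasible} sets, that obeys the \emph{symmetric exchange axiom}:
\begin{quote}
Whenever $X,Y\in\Ff$ and $i\in X\sd Y$, some $j\in X\sd Y$, possibly equal to $i$, satisfies $X\sd\{i,j\}\in\Ff$.
\end{quote}

Let $d_n$ be the number of delta-matroids on $[n]$. Funk, Mayhew and Noble~\cite{FMN} proved that, for large $n$,
\[
d_n\geq(1-o(1))\,n\,2^{2^{n-1}}\qquad\text{and}\qquad \log\log(d_n+1)\leq n-1+0.369 .
\]
They conjectured that $\Gamma_n=\log\log(d_n+1)-(n-1)$ tends to zero. Their estimates for $\log\log d_n$ are the ones quoted in recent work of Noble and Williams~\cite{NW}, and we know of no later improvement. Our main result is an asymptotic formula for $d_n$ itself.

\begin{thm}\label{thm:main}
$d_n=\big(1+O(n^52^{-n})\big)\,2(n+\sqrt{\ee})\,\ee^{(n+1)/2}\,2^{2^{n-1}}$.
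\end{thm}

In particular the conjecture holds, with $\Gamma_n=\Theta(n2^{-n})$.

The proof also describes a typical delta-matroid. Regard the subsets of $[n]$ as the vertices of the hypercube $Q_n$, and call a set of vertices \emph{thin} if it induces a subgraph of maximum degree at most one. The lower bound in~\cite{FMN} comes from the observation that the complement of a thin set is the family of feasible sets of a delta-matroid. We show that this construction gives almost all delta-matroids.

\begin{thm}\label{thm:thin}
The number of thin sets in $Q_n$ is
\[
\big(1+O(n^52^{-n})\big)\,2(n+1)\,\ee^{(n+1)/2}\,2^{2^{n-1}} .
\]
Hence the proportion of delta-matroids on $[n]$ whose infeasible sets do not form a thin set is $(\sqrt\ee-1+o(1))/n$.
\end{thm}

A delta-matroid is \emph{even} if $|X\sd Y|$ is even for all feasible $X$ and $Y$. Let $e_n$ count the even delta-matroids on $[n]$. It was shown in~\cite{FMN} that $\log\log e_n$ lies between $n-\log n-1$ and $n-\log n+O(\log\log n)$. Our last result improves both bounds so that they meet.

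\begin{thm}\label{thm:even}
$\log e_n=(1+o(1))\,2^n/n$. Equivalently, $\log\log e_n=n-\log n+o(1)$.
\end{thm}

\section{Preliminaries}

Throughout, $n$ is sufficiently large, and asymptotic notation is uniform in all other parameters. We put $N=2^n$ and take the vertex set of $Q_n$ to be $V=\mathbb F_2^n$. The sets of even and odd vertices are $\Ee$ and $\Oo$. Changing coordinate $i$ of a vertex $v$ gives $v^i$. We write $\Bb_r(S)$ for the set of vertices within distance $r$ of $S$. A \emph{square} is a subcube of dimension two. A non-empty set is \emph{$r$-linked} if it becomes a connected graph when we join its vertices at distance at most $r$.

We use three standard counting bounds.
\begin{enumerate}
\item For $0<s\leq m$, a set of size at most $m$ has at most $(\ee m/s)^s$ subsets of size at most $s$. This is $2^{O(s\log n)}$ when $m/s\leq n^7$.
\item For $r\geq2$ there are at most $Nn^{2ra}$ $r$-linked sets of size at most $a$, as one sees by walking around a spanning tree.
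\item There are $3^n$ subcubes, and hence $2^{O(sn)}$ unions of at most $s$ subcubes.
\end{enumerate}
The edge-isoperimetric inequality~\cite{Harper} says that $S\subseteq V$ induces at most $\frac12|S|\log|S|$ edges. We also need the following two results of~\cite{KP}. Put $\beta=\log(3/2)$, and note that $\beta<0.585$.

\begin{thm}[Kahn and Park]\label{thm:KP}
Let $\mu$ be the uniform probability measure on $V(Q_m)$.
\begin{enumerate}
\item[(i)] For $S\subseteq V(Q_m)$, let $\partial_S(x)$ be the number of neighbours of $x$ outside $S$. Then $2^{-m}\sum_{x\in S}\partial_S(x)^\beta\geq2\mu(S)(1-\mu(S))$.
\item[(ii)] Let $(A,B,W)$ be a partition of $V(Q_m)$ such that $|\mu(A)-\frac12|\leq\epsilon/2$, $\mu(W)\leq\epsilon m^{-\beta}$, and fewer than $(1+\epsilon)2^{m-1}$ edges join $A$ to $B$. Then $\mu(A\sd\{x:x_i=b\})=O(\epsilon)$ for some $i\in[m]$ and $b\in\mathbb F_2$.
\end{enumerate}
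\end{thm}

It is convenient to restate the exchange axiom in terms of infeasible sets. For $v\in L\subseteq V$, let $I(v)=\{i:v^i\in L\}$. Call $v$ \emph{deep} if $I(v)=[n]$ and \emph{shallow} otherwise. Let $K(v)$ be the subcube of vertices that agree with $v$ outside $I(v)$. We say that $L$ is \emph{admissible} if $K(v)\subseteq L$ for every shallow $v\in L$. Thin sets are admissible, and $L$ is admissible if and only if each component of $Q_n[L]$ is.

\begin{lem}\label{lem:axiom}
A non-empty family $\Ff\subseteq V$ obeys the symmetric exchange axiom if and only if $L=V-\Ff$ is admissible. Thus there are $d_n+1$ admissible sets.
\end{lem}

\begin{proof}
Suppose that the axiom fails for $X$, $Y$ and $i$, and put $v=X^i$. Then $v\in L$ is shallow, and $v^j\in L$ for every $j\in v\sd Y$. So $Y\in K(v)$ and $L$ is not admissible.

Conversely, suppose that $v$ is shallow and $Y\in K(v)\cap\Ff$. Take $i\notin I(v)$ and put $X=v^i\in\Ff$. Then $i\in X\sd Y\subseteq I(v)\cup\{i\}$, and the axiom fails for $X$, $Y$ and $i$.\qed
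\end{proof}

\begin{lem}\label{lem:cells}
Let $L$ be admissible.
\begin{enumerate}
\item[(i)] If $v$ and $u\in K(v)$ are both shallow, then $I(u)=I(v)$ and $K(u)=K(v)$.
\item[(ii)] The set $D$ of deep vertices of $L$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), $K(v)\subseteq L$ gives $I(v)\subseteq I(u)$. Hence $v\in K(u)$, and the reverse inclusion follows by symmetry.

For (ii), let $x\in D$ and suppose that $\Lambda=\{i:x^i\in D\}\neq[n]$. Let $y$ agree with $x$ outside $\Lambda$. For every $j\notin\Lambda$ the vertex $x^j$ is shallow and $I(x^j)\supseteq\Lambda\cup\{j\}$. So $L$ contains $y$, $y^j$ and all $y^i$ with $i\in\Lambda$. Therefore $y\in D$.\qed
\end{proof}

By (i), the shallow vertices of an admissible set $L$ are partitioned into \emph{cells}, the cell of $v$ being the set of shallow vertices in $K(v)$. We call $K(v)$ the \emph{cube} of this cell. It contains every vertex of $L$ that has a neighbour in the cell. A cell is \emph{large} if it has more than $n^3$ vertices and \emph{small} otherwise. Let $R(L)$ be the union of the cubes of the large cells. This is a union of at most $|L|/n^3$ subcubes, so it has a short description. The next two lemmas deal with the small cells.

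\begin{lem}\label{lem:small}
Let $Z\subseteq V$ with $|Z|\leq n^3$, let $k\geq10\log n$, and let $X$ be the set of vertices with at least $k$ neighbours in $Z$. Then there are at most $10|Z|\log n$ adjacent pairs in $X\times Z$. In particular $|X|\leq10|Z|(\log n)/k$.
\end{lem}

\begin{proof}
Let $s\geq k|X|$ be the number of such pairs. As $|X\cup Z|\leq n^5$, the edge-isoperimetric inequality gives $s\leq5(|X|+|Z|)\log n\leq s/2+5|Z|\log n$.\qed
\end{proof}

\begin{lem}\label{lem:deep}
Let $L$ be admissible and $10\log n\leq k\leq n/2$. At most $4k|L|/n$ deep vertices outside $R(L)$ have fewer than $k$ deep neighbours.
\end{lem}

\begin{proof}
Let $Y$ be the set of these vertices. We claim that at most $2k|Z|$ edges join $Y$ to any cell $Z$. There are none if $Z$ is large, and the claim is clear if the cube of $Z$ has dimension at most $2k$. In the remaining case, each vertex of $Y$ in that cube has at least $k$ neighbours in $Z$, so Lemma~\ref{lem:small} applies. Every vertex of $Y$ has at least $n/2$ shallow neighbours, and summing over the cells gives $n|Y|/2\leq2k|L|$.\qed
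\end{proof}

\section{How fast does the number of delta-matroids grow?}

This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:thin}. The model is the theorem of Korshunov and Sapozhenko~\cite{KS} on stable sets in $Q_n$, in the form given by Sapozhenko~\cite{Sap} and by Jenssen and Perkins~\cite{JP}: one counts subsets of a few extremal sets and corrects for local defects. Our extremal sets are the $2n+2$ \emph{frames}
\[
U_{i,b}=\Big\{x\in V:\sum_{j\in[n]-\{i\}}x_j=b\Big\}\qquad(0\leq i\leq n,\ b\in\mathbb F_2).
\]
We call $i$ the \emph{type} of the frame. The frames of type $0$ are $\Ee$ and $\Oo$. A frame of type $i\geq1$ induces a perfect matching in direction $i$. These same matchings govern Kahn and Park's count of the maximal stable sets of $Q_n$~\cite{KPmis}, for which Theorem~\ref{thm:KP} was devised.

Every frame $U$ is thin and has $N/2$ vertices. The edges between $U$ and $V-U$ form a regular bipartite graph $H$, of degree $h=n$ for type $0$ and $h=n-1$ otherwise. For $A\subseteq V-U$, let $G(A)$ be the set of neighbours of $A$ in $U$, and let $G^+(A)$ be the union of the components of $Q_n[U]$ that meet $G(A)$. Then $|A|\leq|G(A)|$ and $|G^+(A)|\leq2|G(A)|$. The \emph{weight} $w(A)$ is the probability that $A\cup B$ is admissible, where $B$ is a uniformly random subset of $U$. So exactly $2^{N/2}w(A)$ admissible sets $L$ satisfy $L-U=A$.

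We treat the lower bound first. Put $\lambda_U=(n+2)/2$ if $U$ has type $0$, and $\lambda_U=(n+1)/2$ otherwise.

\begin{lem}\label{lem:weights}
If $A_1,\ldots,A_l$ are the maximal $3$-linked subsets of $A\subseteq V-U$, then $w(A)=\prod_jw(A_j)$. Every single vertex of $V-U$ has weight $2\lambda_U/N$. Both statements hold with ``thin'' in place of ``admissible'' if $\lambda_U$ is replaced by $(n+1)/2$.
\end{lem}

\begin{proof}
The sets $A_j\cup G^+(A_j)$ are pairwise disjoint, and no edge of $Q_n[A\cup U]$ leaves any of them. So $A\cup B$ is admissible if and only if every $A_j\cup(B\cap G^+(A_j))$ is admissible. These events are independent and have probabilities $w(A_j)$. The same argument applies to thinness.

Now let $A=\{v\}$. The set $\{v\}\cup B$ is thin exactly when the component of $v$ has at most two vertices. This has probability $(1+n)2^{-n}$ for type $0$. For the other types it has probability $(1+\frac{n-1}2)2^{-(n-1)}$, which is the same. Every square has two vertices outside $U$, so $\{v\}\cup B$ contains no square. It is therefore admissible if and only if all its vertices of degree at least two are deep. Only $v$ can be deep, and only for type $0$, where this event adds $2^{-n}$ to the weight.\qed
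\end{proof}

Say that $L$ is \emph{scattered over $U$} if $L-U$ consists of at most $n^2$ vertices, pairwise at distance at least four. Say that $L$ is \emph{scattered} if this holds for some frame.

\begin{cor}\label{cor:lower}
The number of scattered admissible sets is given by the formula in Theorem~\ref{thm:main}, and the number of scattered thin sets by the formula in Theorem~\ref{thm:thin}.
\end{cor}

\begin{proof}
Fix $U$ and write $\lambda=\lambda_U$. The number of $j$-subsets of $V-U$ with pairwise distances at least four is $\theta_j(N/2)^j/j!$, where a union bound gives $1-j(j-1)n^3/N\leq\theta_j\leq1$. By Lemma~\ref{lem:weights}, the number of admissible sets scattered over $U$ is
\[
2^{N/2}\sum_{j\leq n^2}\theta_j\frac{\lambda^j}{j!}=\big(1+O(n^52^{-n})\big)\ee^{\lambda}2^{N/2}.
\]
Two distinct frames share at most $N/4$ vertices, so at most $2^{N/4}(N+1)^{2n^2}$ sets are scattered over both. This is negligible, and
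\[
\sum_U\ee^{\lambda_U}=2n\,\ee^{(n+1)/2}+2\ee^{(n+2)/2}=2(n+\sqrt\ee)\,\ee^{(n+1)/2}.
\]
For thin sets, take $\lambda=(n+1)/2$ for all $2n+2$ frames.\qed
\end{proof}

We turn to the upper bound. The first step is to show that a thin set with nearly $N/2$ vertices is close to a frame.

\begin{lem}\label{lem:stability}
Let $C$ be thin and let $t=N/2-|C|$.
\begin{enumerate}
\item[(i)] If $U$ is a frame with $|C-U|\leq N/100$, then $|U-C|\leq4n^\beta t$.
\item[(ii)] If $t\leq100Nn^{-3/5}$, then $|C-U|\leq N/100$ for some frame $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider more generally a thin set $C$ in $Q_h$, where $h\in\{n-1,n\}$, and let $U$ be a parity class of $Q_h$. Put $A=C-U$, $B=U-C$ and $t=|B|-|A|=2^{h-1}-|C|$. As $C$ induces at most $|A|$ edges, some direction $j$ carries at most $|A|/h$ of them. Deleting coordinate $j$ maps each parity class bijectively onto $V(Q_{h-1})$. Let $A'$ and $B'$ be the images of $A$ and $B$, and let $W=B'-A'$. By the choice of $j$,
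\begin{equation}\label{eq:W}
|A'-B'|\leq|A|/h\qquad\text{and}\qquad|W|=t+|A'-B'|\leq t+|A|/h .
\end{equation}
Since $C$ is thin, each vertex of $A'$ has at most one neighbour outside $A'\cup W$. Let $\alpha=\mu(A'\cup W)$, where $\mu$ is uniform on $V(Q_{h-1})$. Theorem~\ref{thm:KP}(i) gives
\begin{equation}\label{eq:iso}
2\alpha(1-\alpha)\leq\mu(A')+n^\beta\mu(W).
\end{equation}

Suppose that $\mu(A')\leq1/8$. Then $|W|\geq|A|/(2n^\beta)$: this is trivial if $|W|\geq|A|$, and otherwise it follows from~\eqref{eq:iso} because $\alpha\leq1/4$. Now~\eqref{eq:W} gives $t\geq|A|/(3n^\beta)$, so $|B|=|A|+t\leq4n^\beta t$. This proves (i) for type $0$. A frame of type $i\geq1$ meets each of the subcubes $\{x_i=0\}$ and $\{x_i=1\}$ in a parity class, so we may apply the same bound in both and add.

For (ii), take $h=n$ and choose the parity class $U$ so that $|A|\leq|C|/2$. By~\eqref{eq:W} we have $t\geq-N/n$, so $\mu(A')\leq\frac12+o(1)$. We also have $\mu(W)=O(n^{-3/5})=o(n^{-\beta})$. Hence~\eqref{eq:iso} gives $\alpha(1-2\alpha)\leq o(1)$. We may assume that $|A|>N/100$, and then $\mu(A')=\frac12+o(1)$. At most $|A'|$ edges join $A'$ to the complement of $A'\cup W$. So by Theorem~\ref{thm:KP}(ii), $A'$ differs in $o(N)$ vertices from some subcube $\{x_i=b\}$, and by~\eqref{eq:W} so does $B'$. Thus $C$ differs in $o(N)$ vertices from $U\sd\{x\in V:x_i=b\}$, which is a frame.\qed
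\end{proof}

The next lemma is the main step. It attaches a large thin set to almost every admissible set, with errors measured by the size of $G(L-U)$. This allows us to use it both for the whole cube and for a single cluster of defects. The second stage of its proof adapts the procedures of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}.

\begin{lem}\label{lem:container}
Let $U$ be a frame, let $g\geq n$ and $\tau=gn^{-3/5}$, and let $W\subseteq V$ satisfy $|W|\leq n^6g$. Let $\Ll(U,W,g)$ be the family of admissible sets $L$ such that $|G(L-U)|\leq g$ and $\Bb_4(L-U)\subseteq W$. For all but at most $2^{N/2-\tau/2}$ members $L$ of this family, there is a thin set $C'$ such that
\[
|C'|\geq N/2-100\tau,\qquad|C'-U|\leq3g,
\]
and $|L-U'|\leq\tau+2|U'-C'|$ for every frame $U'$.
\end{lem}

\begin{proof}
Put
\[
k=n^{1/3},\qquad\psi=n/100,\qquad p=(\ln n)/k,\qquad\sigma=gn^{-2/3}\log^2n .
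\]
Take $L$ in the family. Let $A=L-U$, let $D$ be the set of deep vertices of $L$, and let $q=|D|$. The set $L^*=A\cup(L\cap G^+(A))$ is a union of components of $Q_n[L]$, and every other component has at most two vertices. So $L^*$ is admissible, $\Bb_1(D)\subseteq L^*\subseteq W$, $R(L)=R(L^*)$ and $|L^*|\leq3g$.

\medskip\noindent\emph{Covering the dense part.}
We construct sets $D'\subseteq D$ and $X\subseteq L^*$, each of size at most $pq+O(\sigma)$, such that $P=R(L)\cup\Bb_1(D')\cup X$ has the following properties.
\begin{enumerate}
\item[(a)] Every deep vertex lies in $P$ and has fewer than $\psi$ neighbours outside $P$.
\item[(b)] Every shallow vertex outside $X$ has at most $2k$ neighbours in $L-P$.
\end{enumerate}

Put each deep vertex in $D'$ independently with probability $p$. Let $X_1$ be the set of vertices outside $\Bb_1(D')$ with at least $k$ deep neighbours. As $(1-p)^k\leq1/n$, we can fix an outcome with $|D'|+|X_1|\leq pq+3g/n$. Then, while some deep vertex has at least $\psi$ neighbours outside $\Bb_1(D')$, add it to $D'$. This happens at most $3g/\psi$ times. Let $X_2$ be the set of deep vertices outside $R(L)$ with fewer than $k$ deep neighbours. Lemma~\ref{lem:deep}, applied to $L^*$, gives $|X_2|\leq12kg/n$.

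For each small cell $Z\subseteq L^*$, let $Z'$ be the set of vertices with at least $k$ neighbours in $Z$, and let $Z''$ be the set of vertices of $Z$ with at least $k$ neighbours in $Z'$. Two applications of Lemma~\ref{lem:small} give $|Z''|\leq100|Z|(\log n)^2/k^2$. So the union $X_3$ of the sets $Z''$ has size $O(\sigma)$.

Take $X=X_1\cup X_2\cup X_3$. Then (a) holds, and every vertex outside $P$ has fewer than $k$ deep neighbours. Suppose that a shallow vertex $v$ has more than $2k$ neighbours in $L-P$. Its cell $Z$ is then a small cell of $L^*$, and $K(v)$ has dimension greater than $2k$. Each of these neighbours lies in $K(v)$ and has fewer than $k$ deep neighbours, so it belongs to $Z'$. Thus $v\in Z''\subseteq X$, which proves (b).

\medskip\noindent\emph{Reducing the degrees.}
Start with $C=V-P$ and $S=T=\emptyset$. Perform the following \emph{sweep}, first with $Y=V-U$ and then with $Y=U$.
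\begin{quote}
While some $v\in(L\cap Y)-X$ has at least $\psi$ neighbours in $C-Y$, add $v$ to $S$, delete these neighbours from $C$, and add to $T$ those of them that lie in $L$. When no such $v$ remains, delete from $C$ every vertex of $Y$ that has at least $\psi$ neighbours in $C-Y$.
\end{quote}
The vertices deleted at the end of a sweep are not in $L$, because $X\cap C=\emptyset$. So finally $L-C=P\cup T$. Every vertex added to $S$ is shallow by (a), and hence contributes at most $2k$ vertices to $T$ by (b).

The loop in the first sweep deletes only vertices of $G(A)$, so it runs at most $g/\psi$ times. After this sweep, $U-C\subseteq G^+(A)$, and each vertex of $C-U$ has more than $h-\psi$ neighbours in $U-C$. Hence
\[
C-U\subseteq\Bb_3(A)\qquad\text{and}\qquad|C-U|\leq\frac{2gh}{h-\psi}\leq3g .
\]
So the loop in the second sweep runs at most $3g/\psi$ times. It follows that $S$ and $T$ are subsets of $W$ of size $O(kg/n)=O(\sigma)$. After both sweeps,
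\begin{equation}\label{eq:degree}
\text{each vertex of $C\cup(L-X)$ has fewer than $\psi$ $H$-neighbours in $C$.}
\end{equation}

Fix one such construction for each $L$, and call $(q,R(L),D',X,S,T)$ the \emph{record} of $L$. The set $C$ is determined by $P$ and $S$, so the record determines both $C$ and $L-C$. For a given $q$, the logarithm of the number of records is at most
\begin{equation}\label{eq:records}
O\big(g/n^2+(pq+\sigma)\log n\big)=o(q+\tau).
\end{equation}

\medskip\noindent\emph{Counting the sets with a given record.}
Fix a record. Choose a maximal family of pairwise disjoint sets of the form $Q\cap C$, where $Q$ is a square with $|Q\cap C|\geq3$. Let $m$ be the size of this family, and obtain $C'$ by deleting its members from $C$. Every path on three vertices lies in a square, so $C'$ is thin.

Let $L$ have this record. If $L$ meets a square in exactly three vertices, then the middle one is deep, and so lies outside $C$. Consider one of the chosen squares $Q$. It has at most one vertex outside $C$, and the record tells us whether that vertex is in $L$. In every case, some choice of $L\cap Q\cap C$ would make $L\cap Q$ a path on three vertices with its middle vertex in $C$, and that choice is forbidden. So the number of sets with this record is at most
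\[
2^{|C|}(7/8)^m\leq2^{|C|-m/6}.
\]

Write $\eta(Y)$ for the number of edges of $H[Y]$. By~\eqref{eq:degree} we have $\eta(C)\leq4m\psi+|C'-U|\leq4m\psi+3g$. By (a) we have $2\eta(V-C)\geq q(h-\psi)$. Since $H$ is $h$-regular,
\[
|C|-\frac N2=\frac{\eta(C)-\eta(V-C)}h\leq\frac m{20}+\frac{4g}n-\frac q3 .
\]
Thus at most $2^{N/2-m/10-q/3+4g/n}$ sets have this record.

Call the record \emph{rare} if at most $2^{N/2-\tau-q/6}$ sets have it. By~\eqref{eq:records}, the number of sets with a rare record is at most
\[
\sum_{q\geq0}2^{N/2-\tau-q/6+o(q+\tau)}\leq2^{N/2-\tau/2}.
\]
Suppose that the record of $L$ is not rare. Our two bounds on the number of sets with that record give
\[
|C|>N/2-\tau-q/6\qquad\text{and}\qquad m/10+q/6<\tau+4g/n\leq2\tau .
\]
Hence $|C'|\geq|C|-4m\geq N/2-100\tau$ and $|X|\leq pq+O(\sigma)\leq\tau$. Finally, let $U'$ be any frame. A vertex of $L-(U'\cup X)$ has at least $n-1$ neighbours in $U'$, and by~\eqref{eq:degree} at most $\psi+1$ of them lie in $C'$. So it has at least $n/2$ neighbours in $U'-C'$. Counting edges gives $|L-U'|\leq|X|+2|U'-C'|$.\qed
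\end{proof}

\begin{cor}\label{cor:close}
\begin{enumerate}
\item[(i)] In the setting of Lemma~\ref{lem:container}, if $g\leq N/300$, then at most $2^{N/2-\tau/2}$ sets $L\in\Ll(U,W,g)$ satisfy $|L-U|>gn^{-1/100}$.
\item[(ii)] At most $2^{N/2-Nn^{-3/5}/2}$ admissible sets $L$ satisfy $|L-U|>Nn^{-1/100}$ for every frame $U$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $L$ and $C'$ be as in the conclusion of Lemma~\ref{lem:container}. If $|C'-U'|\leq N/100$, then Lemma~\ref{lem:stability}(i) gives
\[
|L-U'|\leq\tau+800n^\beta\tau\leq gn^{-1/100},
\]
since $3/5-\beta>0.015$. For (i), take $U'=U$. For (ii), note that $\Ll(\Ee,V,N)$ contains every admissible set, and obtain $U'$ from Lemma~\ref{lem:stability}(ii).\qed
\end{proof}

It remains to count the admissible sets close to a fixed frame $U$. A direct estimate handles defects with many neighbours.

\begin{lem}\label{lem:crude}
Every $A\subseteq V-U$ satisfies $w(A)\leq(2n+4)^{|A|}\,2^{-|G(A)|}$.
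\end{lem}

\begin{proof}
We show that $L\cap G(A)$ takes at most $(2n+4)^{|A|}$ values as $L$ ranges over the admissible sets with $L-U=A$. A deep vertex in $U$ has all its $H$-neighbours in $A$, and at most $|A|$ vertices have this property. So there are at most $2^{|A|}$ choices for the set of deep vertices in $U$.

For each $v\in A$, we now state that $v$ is deep, or state that it is shallow with no shallow neighbour in $U$, or state that it is shallow and name a shallow neighbour $u\in U$. There are at most $n+2$ options. Each determines the neighbours of $v$ in $L\cap U$. This is clear in the first two cases. In the third, $I(v)=I(u)$, so a vertex $v^j\in U$ lies in $L$ if and only if $u^j\in A$.\qed
\end{proof}

A \emph{cluster} is a $3$-linked subset of $V-U$ with at most $Nn^{-1/100}$ vertices.

\begin{lem}\label{lem:clusters}
The total weight of all clusters is $\lambda_U+O(n^52^{-n})$.
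\end{lem}

\begin{proof}
Single vertices contribute $\lambda_U$, by Lemma~\ref{lem:weights}. For a cluster $A$, write $a=|A|$ and $g=|G(A)|$. Two vertices have at most two common neighbours, so
\begin{equation}\label{eq:expand}
g\geq jh-j(j-1)\geq j(n-j)\qquad\text{for }1\leq j\leq a .
\end{equation}
By Lemma~\ref{lem:crude}, the clusters with $a=2$ contribute at most
\[
Nn^3(2n+4)^2\,2^{-2(n-2)}=O(n^52^{-n}).
\]
Those with $3\leq a\leq g/\log^2n$ contribute at most
\[
\sum_{g\geq3(n-3)}N\big(n^6(2n+4)\big)^{g/\log^2n}\,2^{-g}=2^{-(2-o(1))n}.
\]

Now fix $g$ and consider the clusters with $a>g/\log^2n$. We must have $a>n/2$, since otherwise~\eqref{eq:expand} gives $g\geq an/2$. Taking $j=\lfloor n/2\rfloor$ then gives $g\geq n^2/5$, so $\tau=gn^{-3/5}\geq n^{7/5}/5$. Also $g<a\log^2n\leq N/300$ and $a>gn^{-1/100}$.

Choose a maximal set $A_0\subseteq A$ with pairwise distances at least three. Then $|A_0|\leq g/h$ and $A\subseteq\Bb_2(A_0)$, so $A_0$ is $7$-linked. Hence there are at most $Nn^{14g/h}=2^{o(\tau)}$ possibilities for $A_0$. The set $W=\Bb_6(A_0)$ has at most $n^6g$ vertices, and every admissible $L$ with $L-U=A$ lies in $\Ll(U,W,g)$. By Corollary~\ref{cor:close}(i), the clusters with this $g$ and this $A_0$ have total weight at most $2^{-\tau/2}$. Summing over $A_0$ and $g$ gives at most $N2^{-n^{7/5}/15}$, which is negligible.\qed
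\end{proof}

\begin{proofA}
Fix a frame $U$. If $|L-U|\leq Nn^{-1/100}$, then the maximal $3$-linked subsets of $L-U$ are clusters. By Lemmas~\ref{lem:weights} and~\ref{lem:clusters}, the number of such admissible sets is at most
\[
2^{N/2}\prod_A(1+w(A))\leq2^{N/2}\exp\Big(\sum_Aw(A)\Big)=\big(1+O(n^52^{-n})\big)\ee^{\lambda_U}2^{N/2},
\]
where $A$ runs over all clusters. Sum over the frames and add the negligible term from Corollary~\ref{cor:close}(ii). The resulting upper bound on $d_n+1$ agrees with the lower bound from Corollary~\ref{cor:lower}. This proves Theorem~\ref{thm:main}.

It also shows that only $O(n^52^{-n}d_n)$ admissible sets are not scattered. Thin sets are admissible, so Theorem~\ref{thm:thin} follows from Corollary~\ref{cor:lower}.\qed
\end{proofA}

\section{How fast does the number of even delta-matroids grow?}

The automorphism $x\mapsto x^1$ preserves admissibility and exchanges $\Ee$ with $\Oo$. Hence $e_n=2|\Mm|$, where $\Mm$ is the family of proper subsets $M$ of $\Ee$ for which $\Oo\cup M$ is admissible. Unless stated otherwise, ``deep'' and ``shallow'' now refer to $\Oo\cup M$.

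The lower bound in~\cite{FMN} was obtained by stacking sparse paving matroids. We double its exponent by using a union of two codes. The result we need is from~\cite{KaPa}.

\begin{thm}[Kabatiansky and Panchenko]\label{thm:codes}
The largest binary code of length $m$ and minimum distance at least three has $(1-o(1))2^m/(m+1)$ words, as $m\to\infty$.
\end{thm}

\begin{cor}\label{cor:evenlower}
$\log e_n\geq(1-o(1))N/n$.
\end{cor}

\begin{proof}
Adding a parity bit to a largest such code of length $n-1$ gives a set $S\subseteq\Ee$ of size $(1-o(1))N/(2n)$ with pairwise distances at least four. Changing the first two coordinates of every word gives a disjoint set $S'$ with the same properties. Let $M\subseteq S\cup S'$. Every vertex of $M$ is deep. An odd vertex $y$ has at most two neighbours in $M$, so these are the only even vertices of $K(y)$. Therefore $M\in\Mm$, and $|\Mm|\geq2^{2|S|}$.\qed
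\end{proof}

The upper bound has two parts. The first gives a short description of enough of $M$ to control the deep odd vertices. Call $P\subseteq M$ a \emph{core} of $M$ if
\begin{enumerate}
\item[(a)] every deep odd vertex has at least $0.9n$ neighbours in $P$; and
\item[(b)] whenever an odd vertex has at least $0.9n$ neighbours in $P$, either all or none of its other neighbours lie in $M$.
\end{enumerate}

\begin{lem}\label{lem:core}
There is a family of $2^{O(Nn^{-1.1}\log n)}$ sets that includes a core of every $M\in\Mm$.
\end{lem}

\begin{proof}
Let $L_j$ be the set of vertices at distance at least $j$ from $\Ff=\Ee-M$. Then $L_1=\Oo\cup M$, and $L_{j+1}$ is the set of deep vertices of $L_j$. By Lemma~\ref{lem:cells}(ii), each $L_j$ is admissible. The distance from a vertex to $\Ff$ has the same parity as the vertex. So $M\subseteq L_2$, $L_2\cap\Oo\subseteq L_3$ and $L_3\cap\Ee\subseteq L_4$.

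By Lemma~\ref{lem:deep} for $L_1$, all but at most $4Nn^{-0.1}$ vertices of $M-R(L_1)$ have at least $n^{0.9}$ neighbours in $L_2$, and these neighbours lie in $L_3$. Call a vertex of $L_3-R(L_2)$ \emph{bad} if it has fewer than $n^{0.8}$ neighbours in $L_3$. By Lemma~\ref{lem:deep} for $L_2$, there are at most $4Nn^{-0.2}$ bad vertices. So at most $8Nn^{-0.1}$ vertices have $n^{0.9}/2$ or more bad neighbours. Consequently, with at most $12Nn^{-0.1}$ exceptions, each vertex of $M$ either lies in $R(L_1)\cup\Bb_1(R(L_2))$ or is at distance two from at least
\[
\tfrac12\cdot\tfrac12n^{0.9}(n^{0.8}-1)\geq n^{1.7}/5
\]
vertices of $L_4$.

Form $D'$ by choosing each vertex of $L_4$ independently with probability $n^{-1.5}$. A vertex of the second kind lies outside $\Bb_2(D')$ with probability at most $\exp(-n^{0.2}/5)\leq n^{-1.5}$. So we can fix $D'$ such that $|D'|$ and the number of these missed vertices sum to at most $2Nn^{-1.5}$. Put
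\[
P=\Ee\cap\big(R(L_1)\cup\Bb_1(R(L_2))\cup\Bb_2(D')\big).
\]
Then $P\subseteq M$ and $|M-P|\leq13Nn^{-0.1}$, and there are $2^{O(Nn^{-1.5}\log n)}$ possibilities for $P$.

While some deep odd vertex has more than $0.1n$ neighbours outside $P$, add its neighbours to $P$. This takes at most $130Nn^{-1.1}$ steps and ensures (a). There are $2^{O(Nn^{-1.1}\log n)}$ possibilities for the set of vertices used.

Finally, add to $P$ the even vertices of every subcube of dimension at least $0.9n$ contained in $L_1$. The cube $Q_n$ has at most $\sum_{j\leq n/10}\binom nj2^j\leq(20\ee)^{n/10}\leq N^{0.6}$ subcubes of such dimension, so there are at most $2^{N^{0.6}}$ possibilities for this step. If a shallow odd vertex $y$ now has at least $0.9n$ neighbours in $P$, then $K(y)$ is one of the subcubes used, so all neighbours of $y$ in $M$ lie in $P$. For deep vertices, (b) is trivial.\qed
\end{proof}

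For the second part, fix $P$ and let $\Mm_P$ consist of the members of $\Mm$ that have $P$ as a core. Let $\Mm'\subseteq\Mm_P$ be non-empty. An even vertex is \emph{fixed} in $\Mm'$ if it lies in all members of $\Mm'$ or in none. Two even vertices are \emph{twins} in $\Mm'$ if they lie in exactly the same members. Let $r(\Mm')$ be the number of twin classes of vertices that are not fixed. Clearly $|\Mm'|\leq2^{r(\Mm')}$.

We reduce $r(\Mm')$ by a procedure modelled on the hypergraph container algorithms of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. Those algorithms exclude vertices, whereas this one also merges twin classes.

\begin{lem}\label{lem:round}
Let $\delta=n^{-0.1}/(216\log n)$. If $r=r(\Mm')>(1+n^{-0.1})N/n$, then $\Mm'$ can be partitioned into $2^{O(Nn^{-1.25}\log n)}$ non-empty families $\Mm''$, each with $r(\Mm'')\leq(1-\delta/2)r$.
\end{lem}

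\begin{proof}
Let $C$ contain one vertex from each of the $r$ classes. For $y\in\Oo$, let $c_y$ be the number of neighbours of $y$ in $C$. If $y$ is deep for some member of $\Mm'$, then by (a) and (b) its neighbours outside $P$ are all twins. The vertices of $P$ are fixed, so $c_y\leq1$.

Let $x,x',x''\in C$ be distinct neighbours of $y$, and let $M\in\Mm'$. We claim that
\begin{equation}\label{eq:link}
\text{if }x,x'\in M,\text{ then }\quad x''\in M\iff x+x'+x''\in M .
\end{equation}
Indeed, the common neighbours $y$ and $z=x+x'+y$ of $x$ and $x'$ are both shallow, by the previous paragraph. Since $z\in K(y)$, we have $I(z)=I(y)$. If $x''=y^i$, then $x+x'+x''=z^i$, and~\eqref{eq:link} follows.

We have $\sum_yc_y=nr$, and the terms with $c_y\leq2$ contribute at most $N$. So the other terms contribute at least $n^{0.9}r/2$. Splitting them into at most $\log n$ dyadic ranges, we find $c\geq3$ such that $Y=\{y:c\leq c_y<2c\}$ satisfies
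\begin{equation}\label{eq:range}
108\,\delta nr\leq\sum_{y\in Y}c_y\leq cN .
\end{equation}
A \emph{triple} is a $3$-subset of $C$ with a common neighbour in $Y$. That neighbour is unique, so the number of triples is
\[
\sum_{y\in Y}\binom{c_y}3\geq\frac{c^2}{27}\sum_{y\in Y}c_y\geq4\delta nrc^2 .
\]
Each vertex lies in at most $2nc^2$ triples, and each pair in at most $4c$. At most one member of a triple is a twin of the sum of its three members. Designate that member as the \emph{root} of the triple, choosing the root arbitrarily if there is none.

Order $C$, put $\Delta=c\sqrt n$, and run the following procedure for each $M\in\Mm'$. It maintains a graph $J$, which initially has vertex set $C$ and no edges. While fewer than $\delta r$ vertices have been deleted from $J$, apply the first of these rules that is available.
\begin{enumerate}
\item Take the first vertex $x$ of degree at least $\Delta$ in $J$, and ask whether $x\in M$. If so, delete its neighbours in $J$. In either case, delete $x$.
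\item Call a triple \emph{free} if it lies in $V(J)$ and contains no edge of $J$. Take the first vertex $x$ that is the root of at least $\delta nc^2$ free triples, and ask whether $x\in M$. If so, for each free triple with root $x$, join its other two members in $J$. In either case, delete $x$.
\end{enumerate}
If the first rule is unavailable, then at most $4c\cdot\Delta r/2\leq\delta nrc^2$ triples contain an edge of $J$. At most $2\delta nrc^2$ triples contain a deleted vertex. So at least $\delta nrc^2$ triples are free, and the second rule is available.

The first rule receives at most $r/\Delta$ positive answers. Degrees in $J$ never exceed $\Delta+4c\leq2\Delta$, and edges disappear only when a vertex is deleted. Hence at most $2\Delta r$ edges are ever created, and the second rule receives at most $2\Delta r/(\delta nc^2)$ positive answers. By~\eqref{eq:range}, the total number of positive answers is at most
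\[
\frac{3r}{\delta c\sqrt n}\leq\frac N{\delta^2n^{1.5}}\leq Nn^{-1.25}.
\]
The set of vertices with a positive answer determines the whole run. So there are $2^{O(Nn^{-1.25}\log n)}$ runs, and we partition $\Mm'$ accordingly.

Let $\Mm''$ be one part. Every vertex that was asked about is fixed in $\Mm''$. Any other deleted vertex $x''$ was removed by the first rule. It therefore belongs to a triple $\{x,x',x''\}$ in which $x$ and $x'$ received positive answers and $x''$ is not the root. By~\eqref{eq:link}, $x''$ is a twin of $x+x'+x''$ in $\Mm''$, although it is not in $\Mm'$. Thus at least $\delta r$ of the original $r$ classes either become fixed or merge with another class. This gives $r(\Mm'')\leq r-\delta r/2$.\qed
\end{proof}

\begin{proofB}
Start with a non-empty family $\Mm_P$, for which $r(\Mm_P)\leq N/2$. Apply Lemma~\ref{lem:round} repeatedly to every part that satisfies its hypothesis. After $O((\log n)/\delta)=O(n^{0.1}\log^2n)$ rounds, every part $\Mm'$ has $r(\Mm')\leq(1+n^{-0.1})N/n$. Hence
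\[
\log|\Mm_P|\leq(1+n^{-0.1})N/n+O(Nn^{-1.15}\log^3n).
\]
Summing over the cores supplied by Lemma~\ref{lem:core}, we obtain
\[
\log e_n\leq\big(1+O(n^{-0.1}\log n)\big)\frac{2^n}n .
\]
Corollary~\ref{cor:evenlower} gives the matching lower bound.\qed
\end{proofB}

\end{document}
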